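\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Noise}{\mathrm{Noise}}

\title{Elementary proofs of the sharp bounds for population recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{population recovery}, a distribution on $\{0,1\}^n$ must be learned
from samples whose bits have been randomly flipped or erased. De, O'Donnell and
Servedio, and independently Polyanskiy, Suresh and Wu, proved polynomially tight
bounds for both kinds of noise using complex analysis. We give a short,
self-contained proof of these bounds. The two algorithms share one lemma, the
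two lower bounds share another, and each lemma takes a few lines. We also
determine the complexity for flip probabilities very close to $1/2$, where the
lower bound as originally stated needs a correction.
\end{abstract}

\section{Introduction}

\subsection{Population recovery under erasures and bit flips}

Let $\D$ be an unknown distribution on $\{0,1\}^n$, and let $0<\nu<1$ be known.
A \emph{sample} is produced by drawing $x\sim\D$ and corrupting its coordinates
independently, in one of two ways.

\paragraph{Erasure noise.} A coordinate survives with probability $\nu$ and
otherwise becomes `$?$'.

\paragraph{Bit-flip noise.} A coordinate is complemented with probability
$(1-\nu)/2$.

\medskip\noindent
\emph{Noisy population recovery} (NPR) asks for an approximation to $\D$ with
$\ell_\infty$ error at most $\eps$, given as a list of its nonzero values.
\emph{Estimation} asks only for $\D(u)\pm\eps$ at one specified string $u$.
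Algorithms must succeed with probability $2/3$. In statements about running
time, $\eps$ and $\nu$ are rationals of $\poly(n)$ bits, as in \cite{DOS17}.

\subsection{Our results}

Throughout, $0<\eps\le e^{-5}$, all implied constants are absolute, and
\[
 L=\ln(1/\eps),\qquad \kappa=\frac{1-\nu^2}{\nu^2},\qquad
 T=(\kappa nL^2)^{1/3},\qquad \nu_0=\tfrac12\,(L/n)^{1/4}.
\]
Thus $T=\Theta(n^{1/3}L^{2/3}/\nu^{2/3})$ when $\nu\le1/2$, and
$T=\Theta(n^{1/3}L^{2/3}(1-\nu)^{1/3})$ when $\nu\ge1/2$. We reprove the two
main theorems of De, O'Donnell and Servedio \cite{DOS17} in the following form.

\begin{theorem}\label{thm:flip}
Under bit-flip noise:
\begin{itemize}
\item[(a)] If $n\ge L$ and $\nu\ge\nu_0$, estimation requires
$\exp(\Omega(L+T))$ samples.
\item[(b)] For all $n$ and $\nu$, NPR can be solved with
$\poly(n,1/\eps)\cdot\exp(O(T))$ time and samples.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:erase}
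Under erasure noise:
\begin{itemize}
\item[(a)] If $\nu\ge\sqrt{L/n}$, estimation requires $(1/\eps)^{1/(300\nu)}$
samples.
\item[(b)] For all $n$ and $\nu$, NPR can be solved with
$\poly(n,(1/\eps)^{1/\nu})$ time and samples.
\end{itemize}
\end{theorem}

These contain Theorems~1.1 and~1.2 of \cite{DOS17}, with one necessary
exception.\footnote{We refer throughout to the arXiv version of March 2017, and
make no claim about the wording of the journal version. Its parameter ranges all
imply $n\ge L$, and hence $\nu_0\le1/2$.} The bit-flip lower bound is stated
there for $\nu$ as small as $L/n$, although its proof assumes
$\nu\ge(2\ln(2/\eps)/n)^{1/4}$, which exceeds $\nu_0$. Far below $\nu_0$ the
stated bound is false. The correct bound is as follows.

\begin{theorem}\label{thm:small}
Under bit-flip noise, if $n\ge L$ and $\nu\le\nu_0$, then the sample complexity
and time complexity of both estimation and NPR are
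$\exp\bigl(\Theta(\sqrt{nL}\,\ln(e\nu_0/\nu))\bigr)$.
\end{theorem}

In this range $T=\Theta(\sqrt{nL}\,(\nu_0/\nu)^{2/3})$, so the lower bound
$\exp(\Omega(T))$ holds exactly when $\nu=\Omega(\nu_0)$. For example, for fixed
$\eps$ and $\nu=n^{-1/2}$ the true exponent is $\Theta(\sqrt n\log n)$, whereas
$T=\Theta(n^{2/3})$. The proofs of Theorems~\ref{thm:flip} and~\ref{thm:erase}
do not use Theorem~\ref{thm:small}.

Population recovery was introduced in \cite{DRWY12,WY12}, and Moitra and Saks
\cite{MS13} solved the erasure version in polynomial time for every fixed $\nu$.
Independently of \cite{DOS17}, Polyanskiy, Suresh and Wu \cite{PSW17} proved
closely related bounds. Their bit-flip lower bound is
$\exp(\Omega(\min\{T,\nu^2n\}))$, which Theorem~\ref{thm:small} improves for
$\nu=o(\nu_0)$. For erasures and large $n$ they find the exact exponent of
$1/\eps$ (see also \cite{PW19}); we do not recover that refinement.

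\subsection{Our techniques}

The earlier proofs turn all four bounds into extremal problems for analytic
functions. In \cite{DOS17} these are solved with Hadamard's three-lines and
three-circles theorems and four results on polynomials quoted from
\cite{BE97,BEK99,Erd16}. The proof in \cite{PSW17} uses an $H^\infty$ relaxation
of a linear program, the three-lines theorem and \cite{BE97}. We need none of
these.

Our lower bounds stay on the Boolean cube. A tensor power reduces them to the
case of constant $\eps$ on about $n/L$ bits. There we use a signed measure on
$4k^2$ bits that has a quarter of its mass at the origin and whose marginals on
fewer than $k$ bits all vanish. A union bound shows that erasures nearly destroy
it. If its bits are scattered at random among zeros, a second moment shows the
same for bit flips. Our algorithms use the linear program of \cite{DOS17}, and
we analyze it in both models by multiplying a polynomial by its rotations.

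The ingredients are known. The signed measure is the dual polynomial for AND of
Bogdanov, Mande, Thaler and Williamson \cite{BMTW19}. Sherstov and Thaler
\cite{ST19} used tensor powers in the same way for small-error approximate
degree. Combining matched moments with an orthogonal expansion is standard in
statistics; see \cite{CL11,WY20}. The rotation argument is taken from Nazarov
and Peres \cite[Section~3]{NP17}, who give it as a weak substitute for
\cite{BE97}. It costs them a logarithmic factor in the exponent, but costs no
such factor here because our coefficients have $\ell_1$ norm at most~$1$. Arcs
inside the unit disk also appear in \cite{DOS16}. Our contribution is to show
that these simple tools give the sharp bounds, and to prove
Theorem~\ref{thm:small}. Everything used beyond textbook facts is proved below.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $|y|$ for the number of ones in $y$, and
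$\Noise(x)$ for the law of a corrupted copy of $x$. For
$\mu:\{0,1\}^N\to\R$, put $\Noise(\mu)=\sum_x\mu(x)\Noise(x)$. The norm
$\|\cdot\|_1$ is the sum of absolute values. For $0\le w,j\le n$, let $A_{wj}$
be the probability that a corrupted copy of an $n$-bit string with $w$ ones has
$j$ ones. If the row vector $p$ is the law of $|x|$ under $\D$, then
$p_0=\D(0^n)$, and $pA$ is the law of $|y|$ for a sample $y$.

\paragraph{From estimation to recovery.} We recall from \cite{DRWY12} why NPR
reduces, at a cost of a factor $\poly(n,1/\eps)$, to estimating $\D(0^n)$ within
$\eps/4$. Given $u\in\{0,1\}^j$, keep the first $j$ symbols of each sample, XOR
them with $u$ (leaving `$?$' unchanged), and append a corrupted copy of
$0^{n-j}$. The estimator then approximates the probability that $x$ begins with
$u$. Now grow prefixes one bit at a time, discarding those whose estimate is
below $\eps/2$, and output the surviving $n$-bit strings with their estimates.
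As long as the estimates are accurate, discarded prefixes have probability less
than $\eps$ and survivors have probability at least $\eps/4$. Hence at most
$8n/\eps$ estimates are needed. Taking each to be the median of
$O(\log(n/\eps))$ runs makes them all accurate with probability $2/3$.

\section{Reduction to two extremal problems}

\subsection{The quantity $\eta$, for algorithms}

Call $c=(c_0,\dots,c_n)\in\R^{n+1}$ \emph{admissible} if $\|c\|_1\le1$ and
$|c_0|\ge\eps/8$. Define
\[
 \eta=\min_{c\text{ admissible}}\|cA\|_1,
 \qquad Q_c(z)=\sum_{w=0}^n c_wz^w .
\]
The vector $(\eps/8,0,\dots,0)$ shows that $\eta\le\eps$.

\begin{proposition}[as in \cite{DOS17}]\label{prop:alg}
NPR can be solved with $\poly(n,1/\eta)$ time and samples.
\end{proposition}

\begin{proof}
The empirical law $\hat q$ of $|y|$ over $O(n/\eta^2)$ samples satisfies
$\|\hat q-pA\|_1<\eta$ with probability at least $2/3$. By linear programming,
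find a probability vector $p'$ minimizing $\|\hat q-p'A\|_1$. Then $c=(p-p')/2$
has $\|c\|_1\le1$ and $\|cA\|_1<\eta$. So $c$ is not admissible, which means
$|p_0-p'_0|<\eps/4$. Now apply the reduction of Section~\ref{sec:prelim}.
\end{proof}

Both lower bounds on $\eta$ will come from the next lemma.

\begin{lemma}[after \cite{NP17}]\label{lem:arc}
Let $c$ be admissible, let $0<r\le1$, and let $m\ge1$ be an integer. Then
$|Q_c(re^{i\theta})|\ge e^{-2Lm}$ for some $\theta\in[0,\pi/m]$.
\end{lemma}

\begin{proof}
The average of the polynomial $\prod_{j=1}^{m}Q_c(e^{2\pi ij/m}z)$ over the
circle $|z|=r$ is its constant term $c_0^m$. So at some point of this circle the
product has modulus at least $(\eps/8)^m\ge e^{-2Lm}$. Every factor has modulus
at most $\|c\|_1\le1$, and therefore every factor has modulus at least
$e^{-2Lm}$. One of the points $e^{2\pi ij/m}z$ has argument in $[-\pi/m,\pi/m]$.
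Since $c$ is real, we may conjugate that point if necessary.
\end{proof}

\subsection{The quantity $\beta$, for sample lower bounds}

Assume $n\ge L$. A \emph{block} is a function $\mu:\{0,1\}^N\to\R$, for some
$N\le5n/L$, such that
\[
 \sum_x\mu(x)=0,\qquad \|\mu\|_1\le1,\qquad \mu(0^N)\ge\tfrac14 .
\]
Let $\beta$ be the minimum of $\|\Noise(\mu)\|_1$ over all blocks. In both noise
models the one-bit block $(\frac12,-\frac12)$ gives
\begin{equation}\label{eq:trivial}
 \beta\le\nu<1 .
\end{equation}

\begin{proposition}\label{prop:lower}
Estimation requires at least $(e/\beta)^{L/10}$ samples.
\end{proposition}

\begin{proof}
Let $\mu$ attain $\beta$, and put $\ell=\lfloor L/5\rfloor\ge L/10$. Since
$\ell N\le n$, we can regard $\sigma=5^{-\ell}\mu^{\otimes\ell}$ as a signed
measure on $\{0,1\}^n$ by padding strings with zeros. Noise acts independently
on the factors, so
\[
 \|\Noise(\sigma)\|_1=(\beta/5)^\ell,
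 \qquad\text{while}\qquad
 \sigma(0^n)\ge20^{-\ell}\ge e^{-3L/5}>2\eps .
\]
The positive and negative parts of $\sigma$ have the same mass, which is less
than $1$. Adding the missing mass to each at $0^n$ gives distributions with
$\D-\D'=\sigma$. An estimator for the mass at $0^n$ distinguishes $\D$ from
$\D'$ with advantage $1/3$. The laws of $s$ samples from the two have total
variation distance at most $\frac s2(\beta/5)^\ell$. Hence
$s\ge\frac23(5/\beta)^\ell\ge(e/\beta)^\ell$.
\end{proof}

Both upper bounds on $\beta$ will come from the next lemma.

\begin{lemma}[\cite{BMTW19}]\label{lem:dual}
Let $k\ge1$ be an integer and $M=4k^2$. There is $\phi:\{0,1\}^M\to\R$ with
$\|\phi\|_1=1$ and $\phi(0^M)\ge1/4$ such that $\sum_x\phi(x)f(x)=0$ for every
function $f$ of fewer than $k$ coordinates.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the subsets of $\{1,\dots,M\}$ of size at most
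$(M-k)/2$, and set
\[
 F(x)=\sum_{S\in\mathcal F}\ \prod_{j\in S}(-1)^{x_j},
 \qquad
 \phi(x)=\frac{(-1)^{|x|}F(x)^2}{2^M|\mathcal F|}.
\]
Parseval's identity gives $\|\phi\|_1=1$. The function $F^2f$ has degree less
than $M$, so it is orthogonal to the parity $(-1)^{|x|}$. Finally,
$\phi(0^M)=|\mathcal F|/2^M=\Pr[\mathrm{Bin}(M,\frac12)\le(M-k)/2]$. At most $k$
integers lie strictly between $(M-k)/2$ and $(M+k)/2$, and each has binomial
probability at most $1/\sqrt M=1/(2k)$. The two tails are equal, so each is at
least $1/4$.
\end{proof}

\section{Bounds for erasure noise}

\subsection{A lower bound on $\eta$}

By Proposition~\ref{prop:alg}, the following implies
Theorem~\ref{thm:erase}(b).

\begin{theorem}
Under erasure noise, $\eta\ge\eps^{9/\nu}$.
\end{theorem}

\begin{proof}
Given an admissible $c$, take $\theta$ from Lemma~\ref{lem:arc} with $r=1-\nu$
and $m=\lceil\pi/\nu\rceil$. The number $z=r(e^{i\theta}-1)/\nu$ satisfies
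$|z|\le\theta/\nu\le1$. By the binomial theorem,
$\sum_jA_{wj}z^j=(1-\nu+\nu z)^w=(re^{i\theta})^w$. Therefore
\[
 \|cA\|_1\ge\Bigl|\sum_j(cA)_jz^j\Bigr|=|Q_c(re^{i\theta})|
 \ge e^{-2Lm}\ge\eps^{9/\nu}.\qedhere
\]
\end{proof}

\subsection{An upper bound on $\beta$}

By Proposition~\ref{prop:lower}, the following implies
Theorem~\ref{thm:erase}(a).

\begin{theorem}
Under erasure noise, if $\nu\ge\sqrt{L/n}$ then $\beta\le e^{1-1/(30\nu)}$.
\end{theorem}

\begin{proof}
We show $\beta\le e^{-k}$ for $k=\lfloor1/(30\nu)\rfloor$. By
\eqref{eq:trivial} we may assume $k\ge1$. The function $\phi$ of
Lemma~\ref{lem:dual} is a block, since $M\le1/\nu^2\le n/L$. Given the set $S$
of surviving coordinates, the noise maps $\phi$ to its marginal on $S$. This
marginal is zero if $|S|<k$, and always has norm at most $1$. Hence
\[
 \beta\le\Pr[|S|\ge k]\le\binom Mk\nu^k\le(4ek\nu)^k\le e^{-k}.\qedhere
\]
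\end{proof}

\section{Bounds for bit-flip noise}

In this section we write $H=\sqrt{n/L}$ and $R=T/L$, so that
$R^3=\kappa n/L=\kappa H^2$.

\subsection{A lower bound on $\eta$}

By Proposition~\ref{prop:alg}, the following implies Theorem~\ref{thm:flip}(b).

\begin{theorem}
Under bit-flip noise, $\eta\ge\eps^2e^{-4T}$.
\end{theorem}

\begin{proof}
For real $\theta$, consider the statistic
\[
 G(y)=\prod_{j=1}^n\Bigl(\cos\frac\theta2-\frac{i(-1)^{y_j}}{\nu}
 \sin\frac\theta2\Bigr).
\]
It depends only on $|y|$, and its modulus is
$(1+\kappa\sin^2\frac\theta2)^{n/2}\le e^{\kappa n\theta^2/8}$. For
$y\sim\Noise(x)$ we have $\E(-1)^{y_j}=\nu(-1)^{x_j}$, and so
$\E\,G(y)=e^{-in\theta/2}e^{i\theta|x|}$. Summing $G$ against $cA$ thus gives
$e^{-in\theta/2}Q_c(e^{i\theta})$, whence (as also shown in \cite{DOS17})
\begin{equation}\label{eq:flip}
 \|cA\|_1\ge e^{-\kappa n\theta^2/8}\,|Q_c(e^{i\theta})| .
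\end{equation}
For admissible $c$, take $\theta$ from Lemma~\ref{lem:arc} with $r=1$ and
$m=\lceil R\rceil$. Then $\kappa n\theta^2/8\le\pi^2LR/8\le2T$ and
$2Lm\le2T+2L$, which proves the claim.
\end{proof}

\subsection{An upper bound on $\beta$}

\begin{theorem}\label{thm:beta}
Under bit-flip noise, $\beta\le(5k/R)^k$ for every integer
$1\le k\le\min\{H,R/5\}$.
\end{theorem}

\begin{proof}
Let $N=\lceil4n/L\rceil$, so that $M=4k^2\le N\le5n/L$. Place the function
$\phi$ of Lemma~\ref{lem:dual} on a uniformly random set $I$ of $M$ of the $N$
coordinates, with the other bits fixed to zero. Averaging over $I$ gives a block
$\mu$. Its moments $\mu_S=\sum_x\mu(x)\prod_{j\in S}x_j$ vanish for $|S|<k$, and
in general satisfy $|\mu_S|\le\Pr[S\subseteq I]\le(M/N)^{|S|}$.

Let $P_0$ and $P_1$ be the laws of a corrupted $0$ and a corrupted $1$. Under
$P_0$, the function $h=P_1/P_0-1$ has mean $0$ and variance
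$\frac{2\nu^2}{1+\nu}+\frac{2\nu^2}{1-\nu}=4/\kappa$. The density of
$\Noise(\mu)$ with respect to $P_0^{\otimes N}$ is
\[
 Z(y)=\sum_x\mu(x)\prod_{j=1}^N\bigl(1+x_jh(y_j)\bigr)
 =\sum_S\mu_S\prod_{j\in S}h(y_j).
\]
The products on the right are orthogonal under $P_0^{\otimes N}$. By
Cauchy--Schwarz, and since $\binom Nt\le(eN/k)^t$ for $t\ge k$,
\[
 \beta^2\le(\E|Z|)^2\le\E Z^2=\sum_S\mu_S^2\Bigl(\frac4\kappa\Bigr)^{|S|}
 \le\sum_{t\ge k}\binom Nt\Bigl(\frac{4M^2}{\kappa N^2}\Bigr)^t
 \le\sum_{t\ge k}\Bigl(\frac{64ek^3}{\kappa N}\Bigr)^t .
\]
As $\kappa N\ge4R^3$, the ratio of this geometric series is at most
$\frac12(5k/R)^3\le\frac12$. Its sum is therefore at most
$(5k/R)^{3k}\le(5k/R)^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}(a)]
If $\nu\ge\nu_0$, then $\kappa\le\nu_0^{-2}=4H$ and hence $R\le2H$. Put
$k=\lfloor R/14\rfloor$. Then $\beta\le e^{-k}$, by Theorem~\ref{thm:beta} if
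$k\ge1$ and by \eqref{eq:trivial} if $k=0$. By Proposition~\ref{prop:lower},
estimation requires $e^{(k+1)L/10}\ge\exp(\max\{L/10,\,T/140\})$ samples.
\end{proof}

This completes the proofs of Theorems~\ref{thm:flip} and~\ref{thm:erase}.

\subsection{Both bounds when $\nu\le\nu_0$}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\lambda=\nu_0/\nu\ge1$, so the claimed exponent is
$\Theta(LH\ln(e\lambda))$. We have $H\ge1$ and $\nu\le1/2$, and therefore
$3H\lambda^2\le\kappa\le4H\lambda^2$.

\medskip\noindent\emph{The sample lower bound.}
Here $R\ge H\lambda^{2/3}$. If $H\ge14$, Theorem~\ref{thm:beta} with
$k=\lfloor H/14\rfloor$ gives $\beta\le(e\lambda^{2/3})^{-k}$. If $H<14$, use
$\beta\le\nu\le1/\lambda$. In both cases $\ln(e/\beta)=\Omega(H\ln(e\lambda))$,
and Proposition~\ref{prop:lower} gives the claim.

\medskip\noindent\emph{The algorithm.}
We use interpolation to move the point found by Lemma~\ref{lem:arc} closer
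to~$1$. Let $c$ be admissible, and put $a=\pi/H$ and $d=\lceil24LH\rceil$. The
lemma, with $r=1$ and $m=\lceil H\rceil$, gives $\theta^*\in[0,a]$ with
$|Q_c(e^{i\theta^*})|\ge e^{-4LH}\ge2e^{-d}$. Choose $|\omega|=1$ so that
$f(\theta)=\mathrm{Re}(\omega Q_c(e^{i\theta}))$ satisfies
$f(\theta^*)\ge2e^{-d}$.

Interpolate $f$ by a polynomial of degree less than $d$ at the nodes
$\theta_j=ja/(\lambda d)$, $0\le j<d$, all of which lie in $[0,a/\lambda]$.
Since $|f^{(d)}|\le n^d$ and $na=\pi LH$, the interpolation error at $\theta^*$
is at most
\[
 (na)^d/d!\le(e\pi/24)^d\le e^{-d}.
\]
So the interpolant is at least $e^{-d}$ at $\theta^*$. The absolute values of
the Lagrange basis polynomials at $\theta^*$ sum to at most
\[
 \sum_{j=0}^{d-1}\frac{(\lambda d)^{d-1}}{j!\,(d-1-j)!}
 =\frac{(2\lambda d)^{d-1}}{(d-1)!}\le(2e\lambda)^d .
\]
Hence some node has $|Q_c(e^{i\theta_j})|\ge|f(\theta_j)|\ge(2e^2\lambda)^{-d}$.
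At that node $\kappa n\theta_j^2/8\le\pi^2LH/2\le d$, so \eqref{eq:flip} yields
$\eta\ge(2e^3\lambda)^{-d}$. Proposition~\ref{prop:alg} now gives the algorithm.
Its factor $\poly(n)$ is absorbed because $\ln n\le\sqrt{nL}$.
\end{proof}

\end{document}
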